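\documentclass{article}

\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb,amsthm,thmtools,thm-restate,enumitem,hyperref,cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ran}{ran}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}

\title{Aggregation without unanimity: beyond a single dictator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Filmus proved that if all two-voter aggregators of a predicate are dictators or certificates, then so are all of its aggregators, and later extended this to pairs of predicates. He asked about aggregators of dictatorial-certificate type, which arise in Arrow's setting with four or more candidates. We show that two voters suffice in this case as well, for every pair of predicates over arbitrary alphabets.

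More generally, we replace dictators by any class of functions closed under restriction, and determine the exact number of voters that need to be checked. For predicates over $\{0,1\}$ we also give an explicit criterion in the style of Dokow and Holzman.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

In Arrow's setting, $n$ voters rank a set of candidates, and the outcome on each pair of candidates is computed from the opinions of the voters on that pair. Arrow's theorem~\cite{Arrow63} says that for three or more candidates, a rule which always produces a ranking and respects unanimous opinions must copy one fixed voter. Building on work of Wilson~\cite{Wilson72}, Mossel~\cite{Mossel09,Mossel12} found all rules that remain when unanimity is dropped.

\begin{theorem}[Mossel] \label{thm:mossel}
If the outcome is always a ranking, then the candidates split into blocks with the following properties:
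\begin{itemize}
\item The blocks always appear in the same order.
\item Each block of at least three candidates is ranked according to a fixed voter, possibly in reverse. The voter may depend on the block.
\end{itemize}
On a block of two candidates the rule can be arbitrary.
\end{theorem}

Rubinstein and Fishburn~\cite{RubinsteinFishburn86} proposed replacing rankings by an arbitrary predicate. Under unanimity, Dokow and Holzman~\cite{DokowHolzman10} characterized the predicates over $\{0,1\}$ which admit only dictators, and Szegedy and Xu~\cite{SzegedyXu15} reduced the question for any finite alphabet to a bounded number of voters.

Filmus~\cite{Filmus25} initiated the corresponding study without unanimity. He called a rule trivial if it either follows a single voter on all issues, or is constant on a set of issues which already guarantees a valid outcome. His main theorem states that if all rules for two voters are trivial then all rules are trivial. In recent work~\cite{Filmus26b} he extended this to two different predicates, one for the voters and one for the outcome, to infinite alphabets, and to a weaker kind of certificate called a \emph{box}.

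These theorems cover \Cref{thm:mossel} only for three candidates. With more candidates, a single rule can combine constants, several dictators, and arbitrary functions. Filmus~\cite{Filmus25} named such rules \emph{dictatorial-certificate type}, and posed the extension of his results to them as an open question.

In this paper we obtain this extension of his main theorem, and then determine how far reductions of this kind can go.

\subsection*{Setup}

\paragraph{Predicates}
A \emph{relation pair} consists of a non-empty predicate $P \subseteq \Sigma_1 \times \cdots \times \Sigma_m$ and a predicate $Q \subseteq \Delta_1 \times \cdots \times \Delta_m$. The alphabets may be infinite, and we make no non-degeneracy assumptions. A single predicate $P$ is identified with the pair $(P,P)$. We say that $P$ has \emph{full projections} if its projection to each coordinate $i$ is all of $\Sigma_i$. We write $z|_{i \gets v}$ for the vector $z$ with its $i$'th entry replaced by $v$.

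\paragraph{Polymorphisms}
A \emph{profile} $X \in P^n$ lists the opinions of $n$ \emph{voters}. For a \emph{coordinate} $i \in [m]$, let $X_i \in \Sigma_i^n$ list the $i$'th entries of these opinions. A tuple $f = (f_1,\dots,f_m)$ of functions $f_i\colon \Sigma_i^n \to \Delta_i$ is an $n$-ary \emph{polymorphism} of $(P,Q)$ if $f(X) := (f_1(X_1),\dots,f_m(X_m)) \in Q$ for all profiles $X$.

\paragraph{Free sets}
We treat certificates and boxes together. Fix one of the following two conventions for the \emph{range} of a function $g\colon \Sigma^n \to \Delta$:
\[
 \ran g = \Delta \quad \text{(certificate convention)}, \qquad\qquad \ran g = \im g \quad \text{(box convention)}.
\]
All of our results hold under both. Under either one, $\im g \subseteq \ran g$, and $\im g \subseteq \ran g'$ implies $\ran g \subseteq \ran g'$.

For $F \subseteq [m]$, an \emph{$F$-variant} of $f(X)$ is a vector $z$ such that $z_i \in \ran f_i$ for $i \in F$ and $z_i = f_i(X_i)$ for $i \notin F$. The set $F$ is \emph{free} for $f$ if for every profile $X$, all $F$-variants of $f(X)$ belong to $Q$. The empty set is free for every polymorphism, and a subset of a free set is free.

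\paragraph{Triviality}
Let $\Phi$ be a set of tuples $(\phi_1,\dots,\phi_m)$ of functions $\phi_i\colon \Sigma_i \to \Delta_i$. We consider three types of polymorphisms:
\begin{itemize}
\item Dictatorial type: there are a voter $j$ and $(\phi_1,\dots,\phi_m) \in \Phi$ such that $f_i(x) = \phi_i(x_j)$ for all $i$.
\item Certificate type: the set $\{ i : f_i \text{ is not constant} \}$ is free.
\item Dictatorial-certificate type: the set $\{ i : f_i \text{ depends on at least two voters} \}$ is free.
\end{itemize}
Under the certificate convention these agree with the definitions in~\cite{Filmus25}. Under the box convention, the second type is the box type of~\cite{Filmus26b}.

A pair is \emph{$\Phi$-trivial for $n$} if each of its $n$-ary polymorphisms has one of the first two types. For this and all later notions of triviality, omitting ``for $n$'' means ``for all $n$''. The strongest previous reduction is the following.

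\begin{theorem}[Filmus~\cite{Filmus25,Filmus26b}] \label{thm:filmus}
Suppose that $P$ has full projections and $|\Sigma_i| \geq 2$ for all $i$. Then $(P,Q)$ is $\Phi$-trivial iff it is $\Phi$-trivial for $n = 2$.
\end{theorem}

\subsection*{Results}

We begin with the answer to Filmus's question.

\begin{theorem} \label{thm:dc}
All polymorphisms of a relation pair are of dictatorial-certificate type iff all of its $2$-ary polymorphisms are.
\end{theorem}

Both \Cref{thm:filmus} and \Cref{thm:dc} are instances of our main result. Let $\cG$ be a collection of subsets of $[m]$, which we call \emph{groups}, and let $k \geq 0$. A group $G$ is \emph{crowded} for $f$ if the functions $(f_i)_{i \in G}$ together depend on more than $k$ voters. Let
\[
 W(f) = \{ i : f_i \text{ is not constant, and } i \text{ belongs to a group which is crowded for } f \}.
\]
A pair is \emph{$(\cG,k)$-trivial for $n$} if $W(f)$ is free for every $n$-ary polymorphism $f$.

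\begin{restatable}{theorem}{thmmain} \label{thm:main}
A relation pair is $(\cG,k)$-trivial iff it is $(\cG,k)$-trivial for $n = k+1$.
\end{restatable}

\Cref{thm:dc} is the case in which $k = 1$ and $\cG$ consists of all singletons. The case $k = 1$ and $\cG = \{[m]\}$ yields \Cref{thm:filmus}, without its two hypotheses. The value $k+1$ cannot be lowered: every pair is $(\cG,k)$-trivial for $n \leq k$, while for the even parity predicate, the polymorphism $f_i(x) = x_1 \oplus \cdots \oplus x_{k+1}$ has no non-empty free set.

We prove \Cref{thm:main} in \Cref{sec:main}. Two ideas come from Filmus's proofs: fixing voters to members of $P$, and replacing an unconstrained function by a more convenient one. His arguments proceed by induction on the number of voters. We instead enlarge a free set one coordinate at a time.

\medskip

Dictators are not the only functions that one might regard as simple. For instance, the polymorphisms of the predicate of equivalence relations are built out of conjunctions and free coordinates~\cite{Filmus26a}. We therefore consider arbitrary notions of simplicity.

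A \emph{substitution} is a map $\iota\colon \Sigma^n \to \Sigma^r$ each of whose entries is a constant or one of the variables $x_1,\dots,x_n$, with no variable appearing twice. If $g$ is defined on $\Sigma^r$, we call $g \circ \iota$ an $n$-ary \emph{restriction} of $g$. Thus a restriction may fix variables, rename them, and add dummy variables. A \emph{class} is a set $\cC$ of functions $\Sigma^n \to \Delta$, of all arities, which contains the constants and is closed under restriction. Its members are called \emph{simple}. We need two properties of classes:
\begin{itemize}
\item The \emph{width} of $\cC$ is the least $d$ such that every non-simple function has a non-simple $d$-ary restriction. It is infinite if there is no such $d$.
\item For $d \geq 1$, the class is \emph{$d$-isolated} if no two simple $d$-ary functions differ on exactly one input.
\end{itemize}
Given a class $\cC_i$ for each coordinate, a pair is \emph{$(\cC_1,\dots,\cC_m)$-trivial for $n$} if $\{ i : f_i \notin \cC_i \}$ is free for every $n$-ary polymorphism $f$.

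\begin{restatable}{theorem}{thmclasses} \label{thm:classes}
Suppose that $\cC_1,\dots,\cC_m$ have width at most $d$. A relation pair is $(\cC_1,\dots,\cC_m)$-trivial iff it is $(\cC_1,\dots,\cC_m)$-trivial for $n = d+1$.

If the classes are also $d$-isolated, then $d+1$ can be replaced by $d$.
\end{restatable}

We prove \Cref{thm:classes} in \Cref{sec:classes}.

\medskip

Our next result gives the exact number of voters. For a class $\cC$ over $\Sigma,\Delta$, let $\nu(\cC)$ be the least $n$ with the following property: every relation pair with alphabets $\Sigma_i = \Sigma$ and $\Delta_i = \Delta$ which is $(\cC,\dots,\cC)$-trivial for $n$ is $(\cC,\dots,\cC)$-trivial. If there is no such $n$, let $\nu(\cC) = \infty$.

A \emph{list assignment} of arity $r$ assigns a non-empty \emph{list} $A(x) \subseteq \Delta$ to each $x \in \Sigma^r$. A \emph{selection} of $A$ is a function $g$ satisfying $g(x) \in A(x)$ for all $x$. We call $A$ \emph{stable} if for every non-simple selection $g$, all lists contain $\ran g$. We call $A$ \emph{$n$-stable} if all of its $n$-ary restrictions are stable.

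\begin{restatable}{theorem}{thmoptimal} \label{thm:optimal}
Let $\Sigma$ be finite, and let $\cC$ be a class of width $d$ which contains a non-constant function.

If $d = \infty$ then $\nu(\cC) = \infty$. Otherwise, $\nu(\cC) = d$ if every $d$-stable list assignment of arity $d+1$ is stable, and $\nu(\cC) = d+1$ if not.
\end{restatable}

For finite $\Delta$, the last condition is a finite check. The following examples, in which $k \geq 1$, show that all three outcomes occur. The alphabets are $\{0,1\}$, except that the first row holds for all finite alphabets of size at least~$2$.
\begin{center}
\begin{tabular}{lcc}
Class & Width & $\nu$ \\ \hline
$k$-juntas (functions depending on at most $k$ voters) & $k+1$ & $k+1$ \\
Polynomials of degree at most $k$ over $\mathbb{F}_2$ & $k+1$ & $k+1$ \\
Conjunctions of variables, and constants & $2$ & $2$ \\
Monotone functions & $1$ & $2$ \\
Unate functions (increasing or decreasing in each variable) & $\infty$ & $\infty$
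\end{tabular}
\end{center}

We prove \Cref{thm:optimal} and verify the table in \Cref{sec:optimal}.

\medskip

There is a natural notion lying between those of \Cref{thm:filmus} and \Cref{thm:dc}. Say that $f$ is of \emph{single-dictator type} if for some voter $j$, the set $\{ i : f_i \text{ depends on a voter other than } j \}$ is free. Although two voters suffice for both of its neighbors, no fixed number of voters suffices for this notion.

\begin{restatable}{theorem}{thmsingle} \label{thm:single}
For every $n \geq 1$ there are $m$ and predicates $P \subseteq Q \subseteq \{0,1\}^m$, where $P$ has full projections, such that all $n$-ary polymorphisms of $(P,Q)$ are of single-dictator type, but some $(n+1)$-ary polymorphism is not.
\end{restatable}

We prove \Cref{thm:single} in \Cref{sec:single}.

\medskip

For a single predicate over $\{0,1\}$, we can replace the case $n = 2$ by an explicit criterion. A polymorphism is \emph{unanimous} if $f_i(b,\dots,b) = b$ for all $i,b$. A predicate is an \emph{impossibility domain} if each of its unanimous polymorphisms has the form $f_1(x) = \cdots = f_m(x) = x_j$.

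Dokow and Holzman~\cite{DokowHolzman10} proved that a predicate over $\{0,1\}$ with full projections is an impossibility domain iff it is totally blocked and is not an affine subspace. To define the first condition, form a directed graph on $[m] \times \{0,1\}$, with an arc from $(i,b)$ to $(l,b')$, where $i \neq l$, if some minimal partial assignment having no extension in the predicate assigns $b$ to $i$ and $1-b'$ to $l$. The predicate is \emph{totally blocked} if this graph is strongly connected.

Let $\rho$ be a (possibly empty) partial assignment. It is a \emph{certificate} if all of its extensions belong to $P$. We say that $P$ is \emph{closed under $\rho$} if overwriting any member of $P$ with $\rho$ gives a member of $P$. In that case $P_\rho$ denotes the projection of $P$ to the coordinates outside $\dom\rho$; equivalently, $P_\rho = \{ y : (\rho,y) \in P \}$.

\begin{restatable}{theorem}{thmboolean} \label{thm:boolean}
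Let $P \subseteq \{0,1\}^m$ have full projections.
\begin{enumerate}[label=(\alph*)]
\item All polymorphisms of $P$ are of dictatorial-certificate type iff whenever $P$ is closed under $\rho$, the predicate $P_\rho$ is a (possibly empty) Cartesian product of impossibility domains and copies of $\{0,1\}$, up to the order of the coordinates.
\item For arbitrary $\Phi$, the predicate $P$ is $\Phi$-trivial iff it is $\Phi$-trivial for $n = 1$, and $P_\rho$ is an impossibility domain whenever $P$ is closed under $\rho$ and $\rho$ is not a certificate.
\end{enumerate}
\end{restatable}

Filmus~\cite[Theorem 1.7]{Filmus25} related $\Phi$-triviality to impossibility domains assuming that $\Phi$ consists of permutations, and asked about removing this assumption. The second item does so over $\{0,1\}$. We prove \Cref{thm:boolean} in \Cref{sec:boolean}.

\section*{Open questions}

The lower bounds in \Cref{thm:optimal,thm:single} use pairs with $P \neq Q$. For a single predicate, fewer voters might suffice for some classes, and we do not know whether a bounded number suffices for single-dictator type.

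Our proof of \Cref{thm:boolean} composes a polymorphism with itself, and relies on an identity which is specific to two-element alphabets. We have no explicit criterion for dictatorial-certificate type over larger alphabets, or for relation pairs.

\section{Main result}
\label{sec:main}

This section is devoted to the reduction to $k+1$ voters:

\thmmain*

Suppose that $F$ is a free set, and that we wish to add a coordinate $i$ to it. We record in a list assignment all values that could safely replace the values of $f_i$. Polymorphisms of small arity show that this list assignment is locally stable, and a propagation argument then shows that all lists contain $\ran f_i$.

\subsection*{From polymorphisms to lists}

Let $f$ be an $r$-ary polymorphism, let $F$ be free for $f$, and let $i \notin F$. For $x \in \Sigma_i^r$, define
\[
 A_{F,i}(x) = \{ v \in \Delta_i : z|_{i \gets v} \in Q \text{ for all profiles } X \text{ with } X_i = x \text{ and all $F$-variants } z \text{ of } f(X) \}.
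\]
Since $F$ is free, $f_i$ is a selection of $A_{F,i}$. Moreover, if all lists contain $\ran f_i$ then $F \cup \{i\}$ is free.

Fix an arity $n$. Suppose that for each $l \in F$ and $u \in \ran f_l$ we have chosen a \emph{filler}, which is a function $g_{l,u}\colon \Sigma_l^n \to \Delta_l$ satisfying
\[
 u \in \ran g_{l,u} \subseteq \ran f_l.
\]
Let $\iota\colon \Sigma_i^n \to \Sigma_i^r$ be a substitution, and let $g$ be a selection of $A_{F,i} \circ \iota$. A \emph{probe} for $(\iota,g)$ is an $n$-ary polymorphism $h$ of the following form:
\begin{itemize}
\item $h_i = g$.
\item For $l \in F$, the function $h_l$ is one of the fillers $g_{l,u}$.
\item For all other $l$ we have $h_l = f_l \circ \iota_l$, where $\iota_l\colon \Sigma_l^n \to \Sigma_l^r$ is a substitution having the same variables as $\iota$ in the same positions. Its constants can be different.
\end{itemize}

\begin{lemma} \label{lem:probe}
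If $F \cup \{i\}$ is free for every probe for $(\iota,g)$, then all lists of $A_{F,i} \circ \iota$ contain $\ran g$.
\end{lemma}
\begin{proof}
Let $v \in \ran g$, let $X \in P^r$ be a profile such that $X_i$ is in the image of $\iota$, and let $z$ be an $F$-variant of $f(X)$. We have to show that $z|_{i \gets v} \in Q$.

For $Y \in P^n$, define $\hat Y \in P^r$ as follows. If the $t$'th entry of $\iota$ is the variable $x_j$, then the $t$'th opinion of $\hat Y$ is the $j$'th opinion of $Y$. If it is a constant, then the $t$'th opinion of $\hat Y$ is the $t$'th opinion of $X$. Thus $\hat Y_l = \iota_l(Y_l)$, where $\iota_l$ has the same variables as $\iota$ and takes its constants from $X_l$. In particular, $\iota_i = \iota$.

Let $h_i = g$, let $h_l = g_{l,z_l}$ for $l \in F$, and let $h_l = f_l \circ \iota_l$ for all other $l$. For every $Y \in P^n$, the vector $h(Y)$ is obtained from an $F$-variant of $f(\hat Y)$ by changing coordinate $i$ to $g(Y_i) \in A_{F,i}(\hat Y_i)$. Hence $h(Y) \in Q$. This shows that $h$ is a probe, and so $F \cup \{i\}$ is free for $h$.

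No variable appears twice in $\iota$, so we can choose $Y$ with $\hat Y = X$. Since $v \in \ran h_i$ and $z_l \in \ran h_l$ for all $l \in F$, the vector $z|_{i \gets v}$ is an $(F \cup \{i\})$-variant of $h(Y)$. It therefore belongs to $Q$.
\end{proof}

\subsection*{Propagation}

Two points of $\Sigma^r$ are \emph{neighbors} if they differ in exactly one position. Any two points are joined by a path of neighbors.

\begin{lemma} \label{lem:isolated}
Let $|\Sigma| \geq 2$, let $\cC$ be $d$-isolated, and let $A$ be a $d$-stable list assignment of arity $r \geq 1$. If some list has at least two elements, then all lists contain the range of every selection of $A$.
\end{lemma}
\begin{proof}
Suppose that $|A(x)| \geq 2$. Let $x'$ be a neighbor of $x$, differing from it in position $t$, and let $v \in A(x')$. Consider the $d$-ary restriction
\[
 A'(\sigma,w) = A(x|_{t \gets \sigma}), \qquad \sigma \in \Sigma, \; w \in \Sigma^{d-1},
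\]
and fix any $w_0 \in \Sigma^{d-1}$. There are two selections of $A'$ which equal $v$ at $(x'_t,w_0)$ and differ exactly at $(x_t,w_0)$. Since $\cC$ is $d$-isolated, one of them, say $g'$, is not simple. Since $A'$ is stable, $\ran g' \subseteq A(x) \cap A(x')$.

The function $g'$ attains $v$ and is not constant. As $v$ was arbitrary, we conclude that $A(x') \subseteq A(x)$ and $|A(x')| \geq 2$. Following paths, all lists have at least two elements. The inclusion then holds in both directions for any two neighbors, and so all lists are equal to one set $L$.

Under the box convention, $L$ clearly contains the range of every selection. Under the certificate convention, $L \supseteq \ran g' = \Delta$.
\end{proof}

\subsection*{Juntas}

We need two facts about $k$-juntas. The first is due to Salomaa~\cite{Salomaa63}, and we include its short proof.

\begin{lemma}[Salomaa] \label{lem:salomaa}
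Suppose that a function on $\Sigma^r$, with any codomain, depends on at least $s \geq 1$ variables. Then we can fix all but $s$ variables so that the resulting function depends on all $s$ remaining ones.
\end{lemma}
\begin{proof}
It suffices to show that if $g$ depends on all of its $r \geq 2$ variables, then we can fix one variable so that the result depends on all others. Choose $j,\sigma$ so that the set $R$ of variables on which $g|_{x_j = \sigma}$ depends is as large as possible, and suppose that there is some $t \notin R \cup \{j\}$.

For every $\tau$, setting $x_j = \sigma$ in $g|_{x_t = \tau}$ gives $g|_{x_j = \sigma}$, and so $g|_{x_t = \tau}$ depends on all variables in $R$. By maximality, it does not depend on $x_j$. Since this holds for all $\tau$, the function $g$ does not depend on $x_j$, a contradiction.
\end{proof}

\begin{lemma} \label{lem:junta}
If $|\Sigma| \geq 2$ then the class of $k$-juntas is $(k+1)$-isolated.
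\end{lemma}
\begin{proof}
Let $g,g'$ be $(k+1)$-ary $k$-juntas which agree everywhere except possibly at $x$. Say that $g$ does not depend on variable $j$, and $g'$ does not depend on variable $t$. Let $x^j,x^t$ be neighbors of $x$ in these positions. If $j = t$ then $g(x) = g(x^j) = g'(x^j) = g'(x)$. Otherwise, let $x^{jt}$ be the result of making both changes. Then
\[
 g(x) = g(x^j) = g'(x^j) = g'(x^{jt}) = g(x^{jt}) = g(x^t) = g'(x^t) = g'(x). \qedhere
\]
\end{proof}

\subsection*{Proof of the theorem}

Suppose that $(P,Q)$ is $(\cG,k)$-trivial for $n = k+1$, and let $f$ be a polymorphism of any arity. Let $F$ be a maximal free subset of $W(f)$, and assume for contradiction that $F \neq W(f)$.

For $l \in F$ and $u \in \ran f_l$, let the filler $g_{l,u}$ equal $u$ on one point of $\Sigma_l^{k+1}$, and equal some other fixed element of $\ran f_l$ on all remaining points. This is possible since $f_l$ is not constant. Each filler depends on all $k+1$ voters, and so makes every group containing $l$ crowded. Consequently, $F \subseteq W(h)$ for every probe $h$. Since $W(h)$ is free for $h$, \Cref{lem:probe} gives the following, for every $i \in W(f) \setminus F$:
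\begin{equation} \label{eq:probe}
 i \in W(h) \text{ for all probes } h \text{ for } (\iota,g) \Longrightarrow \text{all lists of } A_{F,i} \circ \iota \text{ contain } \ran g.
\end{equation}

The premise holds whenever $g$ depends on all $k+1$ voters. Hence $A_{F,i}$ is $(k+1)$-stable with respect to the class of $k$-juntas. If one of its lists has two elements, then \Cref{lem:isolated,lem:junta} show that all lists contain $\ran f_i$. This makes $F \cup \{i\}$ free, contradicting the choice of $F$.

In view of \eqref{eq:probe}, it remains to find $i \in W(f) \setminus F$ and $\iota$ such that $g = f_i \circ \iota$ is not constant, and some group containing $i$ is crowded for all probes for $(\iota,g)$. Choose $i_0 \in W(f) \setminus F$ and a group $G \ni i_0$ which is crowded for $f$. There are two cases.

\paragraph{The group $G$ intersects $F$.}
A filler makes $G$ crowded for every probe. We take $i = i_0$, together with any $\iota$ such that $f_i \circ \iota$ is not constant. Such a substitution exists since $f_i$ takes different values on some two neighbors.

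\paragraph{The group $G$ is disjoint from $F$.}
Let $G' \subseteq G$ be a minimal set such that the functions $(f_l)_{l \in G'}$ together depend on more than $k$ voters, and let $i \in G'$. By minimality, $f_i$ is not constant, and so $i \in W(f) \setminus F$. Let $U$ be the set of voters on which the functions $(f_l)_{l \in G' \setminus \{i\}}$ depend. Then $|U| \leq k$, and $f_i$ depends on at least $s = k+1-|U|$ voters outside $U$.

Regard $f_i$ as a function of the voters outside $U$, whose values are functions of the voters in $U$. By \Cref{lem:salomaa}, we can fix all voters outside $U$, except for a set $T$ of size $s$, so that the result depends on all voters in $T$. Let $\iota$ be the corresponding substitution, whose $k+1$ variables are the voters in $U \cup T$.

In any probe $h$, the function $h_i = f_i \circ \iota$ depends on all voters in $T$, and in particular is not constant. For $l \in G' \setminus \{i\}$, the function $f_l$ ignores the fixed voters, and so the functions $h_l = f_l \circ \iota_l$ together depend on all voters in $U$. Hence $G$ is crowded for $h$. This completes the proof of \Cref{thm:main}.

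\subsection*{Recovering \texorpdfstring{$\Phi$}{Phi}-triviality}

Let $(P,Q)$ be any relation pair which is $\Phi$-trivial for $n = 2$. Then it is $(\{[m]\},1)$-trivial for $n = 2$, and so for all $n$. Thus every polymorphism $f$ is either of certificate type, or has the form $f_i(x) = \phi_i(x_j)$ for a single voter $j$.

In the latter case, consider the $2$-ary polymorphism $(x_1,x_2) \mapsto \phi_i(x_1)$. If it is of certificate type then so is $f$. If it is of dictatorial type, then setting $x_1 = x_2$ shows that $(\phi_1,\dots,\phi_m) \in \Phi$. Hence $(P,Q)$ is $\Phi$-trivial.

\section{General classes}
\label{sec:classes}

We now replace juntas by arbitrary classes:

\thmclasses*

Call a class \emph{$n$-determined} if every $n$-stable list assignment, of any arity, is stable. The theorem is the combination of the next two lemmas.

\begin{lemma} \label{lem:sufficient}
Suppose that $\cC_1,\dots,\cC_m$ are $n$-determined. If a pair is $(\cC_1,\dots,\cC_m)$-trivial for $n$, then it is $(\cC_1,\dots,\cC_m)$-trivial.
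\end{lemma}
\begin{proof}
Let $f$ be a polymorphism, and let $F$ be a maximal free subset of $N = \{ l : f_l \notin \cC_l \}$.

We first find non-simple fillers. Let $l \in F$ and $u \in \ran f_l$. Since $f_l$ is not constant, there is $x_0$ with $f_l(x_0) \neq u$. Let $B(x_0) = \ran f_l \setminus \{u\}$, and let $B(x) = \ran f_l$ for all $x \neq x_0$. The selection $f_l$ shows that $B$ is not stable, and so $B$ is not $n$-stable. Hence some $n$-ary restriction of $B$ has a non-simple selection $g_{l,u}$ whose range is not contained in all lists. Since $\ran g_{l,u} \subseteq \ran f_l$, this means that $u \in \ran g_{l,u}$.

Suppose that there is some $i \in N \setminus F$. Let $g$ be a non-simple selection of an $n$-ary restriction $A_{F,i} \circ \iota$. In every probe for $(\iota,g)$, all functions indexed by $F \cup \{i\}$ are non-simple, and so this set is free for the probe. By \Cref{lem:probe}, the list assignment $A_{F,i}$ is $n$-stable, and hence stable. Since $f_i$ is a non-simple selection, all lists contain $\ran f_i$. Thus $F \cup \{i\}$ is free, a contradiction.
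\end{proof}

\begin{lemma} \label{lem:width}
A class of width at most $d$ is $(d+1)$-determined. If it is $d$-isolated, then it is $d$-determined.
\end{lemma}
\begin{proof}
Adding dummy variables changes neither the range of a function nor whether it is simple. Hence every non-simple function has a non-simple restriction of arity exactly $d$, and every $(d+1)$-stable list assignment is $d$-stable.

Let $A$ be $d$-stable, let $g$ be a non-simple selection of $A$, and let $g_0$ be a non-simple $d$-ary restriction of $g$. By $d$-stability, some list of $A$ contains $B := \ran g_0$, a set with at least two elements. If the class is $d$-isolated, then \Cref{lem:isolated} shows that all lists contain $\ran g$. This proves the second claim.

For the first claim, assume that $A$ is $(d+1)$-stable. Suppose that $B \subseteq A(x)$. Let $x'$ be a neighbor of $x$, differing from it in position $t$, and let $v \in A(x')$. The $(d+1)$-ary restriction
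\[
 A'(\sigma,w) = A(x|_{t \gets \sigma}), \qquad \sigma \in \Sigma, \; w \in \Sigma^d,
\]
has a selection $g'$ such that $g'(x_t,\cdot) = g_0$ and $g'(x'_t,\cdot) \equiv v$. It is not simple, since $g_0$ is one of its restrictions. Therefore
\[
 B \cup \{v\} \subseteq \ran g' \subseteq A(x) \cap A(x').
\]
As $v$ was arbitrary, $B \subseteq A(x') \subseteq A(x)$. Following paths, all lists contain $B$, and so all lists are equal to one set $L$. Under the box convention, $\ran g \subseteq L$ since $g$ is a selection. Under the certificate convention, $L \supseteq B = \Delta$.
\end{proof}

\section{The exact number of voters}
\label{sec:optimal}

Here we show that \Cref{lem:sufficient} has a converse, and deduce:

\thmoptimal*

\subsection*{A rigid code}

To construct a pair whose polymorphisms we can list, we use a code whose only polymorphisms are constants and dictators. The following lemma is a variant of the well-known fact that on a set with at least three elements, an operation preserving all equivalence relations is a constant or a projection.

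Let $\Sigma$ be finite, and let $\phi\colon \Sigma \to \Delta$ be non-constant. Let $V$ be a finite set, partitioned into \emph{parts} of size larger than $|\Sigma|$; in particular, each part has at least three elements. Let $\Pi$ consist of all maps $\pi\colon V \to \Sigma$ which map every part onto $\Sigma$. The \emph{codeword} of $u \in V$ is
\[
 c(u) = \bigl(\phi(\pi(u))\bigr)_{\pi \in \Pi}.
\]
For $w \in V^n$, we write $\pi(w) = (\pi(w_1),\dots,\pi(w_n))$.

\begin{lemma} \label{lem:rigid}
The map $c$ is injective. Moreover, let $V_1,\dots,V_n$ be parts, not necessarily distinct, and let $h_\pi\colon \Sigma^n \to \Delta$ be functions such that $(h_\pi(\pi(w)))_{\pi \in \Pi}$ is a codeword for all $w \in V_1 \times \cdots \times V_n$. Then one of the following holds:
\begin{itemize}
\item There is $u \in V$ such that $h_\pi \equiv \phi(\pi(u))$ for all $\pi$.
\item There is $j \in [n]$ such that $h_\pi(x) = \phi(x_j)$ for all $\pi$.
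\end{itemize}
\end{lemma}
\begin{proof}
Let $a,b$ belong to the same part, and let $p \neq q$ be elements of $V$ with $\{p,q\} \neq \{a,b\}$. After identifying $a$ with $b$, the elements $p,q$ are still distinct, and each part still has at least $|\Sigma|$ elements. Hence there is $\pi \in \Pi$ such that
\begin{equation} \label{eq:separate}
 \pi(a) = \pi(b) \quad \text{and} \quad \phi(\pi(p)) \neq \phi(\pi(q)).
\end{equation}
Taking $a = b$ shows that $c$ is injective.

Define $H\colon V_1 \times \cdots \times V_n \to V$ by $c(H(w)) = (h_\pi(\pi(w)))_{\pi \in \Pi}$. Since every $\pi$ maps each part onto $\Sigma$, it suffices to show that $H$ is a constant or a projection.

Fixing all arguments of $H$ but the $j$'th gives a map $\lambda\colon V_j \to V$, which we call a \emph{line} in direction $j$. If $\pi(a) = \pi(b)$ then $\phi(\pi(\lambda(a))) = \phi(\pi(\lambda(b)))$. By \eqref{eq:separate}, any two $a,b \in V_j$ thus satisfy
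\[
 \lambda(a) = \lambda(b) \quad \text{or} \quad \{\lambda(a),\lambda(b)\} = \{a,b\}.
\]
We claim that $\lambda$ is a constant or the identity. Suppose that $\lambda(a) \neq \lambda(b)$, and let $s \in V_j \setminus \{a,b\}$. If $\lambda$ swaps $a$ and $b$, then comparing $s$ with $a$ gives $\lambda(s) = b$, while comparing $s$ with $b$ gives $\lambda(s) = a$, which is impossible. Hence $\lambda$ fixes $a$ and $b$, and the same comparisons give $\lambda(s) \in \{a,s\} \cap \{b,s\} = \{s\}$.

If all lines are constant then so is $H$. Otherwise, some line, in some direction $j$, is the identity. Change one of its fixed arguments, say the $t$'th, from $a$ to $b$, and suppose that the new line is a constant $e$. Choosing $s \in V_j \setminus \{a,e\}$ and setting $w_j = s$, we obtain a line in direction $t$ which maps $a$ to $s$ and $b$ to $e$. This line is neither a constant nor the identity, a contradiction. It follows that all lines in direction $j$ are the identity, that is, $H(w) = w_j$.
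\end{proof}

\subsection*{From lists to relation pairs}

\begin{lemma} \label{lem:necessary}
Let $\Sigma$ be finite, and let $\cC$ contain a non-constant function. If $\cC$ is not $n$-determined, then some relation pair over $\Sigma,\Delta$ is $(\cC,\dots,\cC)$-trivial for $n$ but is not $(\cC,\dots,\cC)$-trivial.
\end{lemma}
\begin{proof}
Let $A$ be an $n$-stable list assignment which is not stable, and let $r \geq 1$ be its arity. Restricting a non-constant simple function, we obtain a non-constant simple $\phi\colon \Sigma \to \Delta$. We use the code above with $V = \Sigma \times [r+1]$, consisting of a single part. Let $\pi_0\colon V \to \Sigma$ be the projection to the first component.

The pair has a coordinate $0$, together with $r$ \emph{blocks} of coordinates, each indexed by $\Pi$. The predicate $P$ has one member for each $u \in V$, which equals $\pi_0(u)$ on coordinate $0$ and $(\pi(u))_{\pi \in \Pi}$ on every block. We can thus identify profiles with tuples $w$ of elements of $V$. The predicate $Q$ consists of all vectors $(v,c(u_1),\dots,c(u_r))$, where $v \in \Delta$ and $u_1,\dots,u_r \in V$, such that
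\[
 u_1,\dots,u_r \text{ are distinct} \Longrightarrow v \in A(\pi_0(u_1),\dots,\pi_0(u_r)).
\]

Let $h$ be an $n$-ary polymorphism. By \Cref{lem:rigid}, all functions in the blocks are constants or restrictions of $\phi$, and so are simple. Furthermore, block $t$ outputs $c(u_t(w))$, where $u_t\colon V^n \to V$ is a constant or a projection. We have to show that if $h_0$ is not simple then $\{0\}$ is free.

If two of the maps $u_t$ coincide then coordinate $0$ is never constrained, and we are done. Otherwise no projection appears twice among them, and so there is a substitution $\iota\colon \Sigma^n \to \Sigma^r$ satisfying
\[
 (\pi_0(u_1(w)),\dots,\pi_0(u_r(w))) = \iota(\pi_0(w)) \quad \text{for all } w \in V^n.
\]
The fibers of $\pi_0$ have more than $r$ elements, so every $x \in \Sigma^n$ equals $\pi_0(w)$ for some $w$ such that $u_1(w),\dots,u_r(w)$ are distinct. Hence $h_0$ is a selection of $A \circ \iota$. Since $A \circ \iota$ is stable, all of its lists contain $\ran h_0$, and so $\{0\}$ is free.

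On the other hand, since $A$ is not stable, there are a non-simple selection $g$, a point $x \in \Sigma^r$, and a value $v \in \ran g \setminus A(x)$. Using $g$ on coordinate $0$ and $\phi(x_t)$ throughout block $t$ gives an $r$-ary polymorphism. If $w \in V^r$ has distinct entries and $\pi_0(w) = x$, then $(v,c(w_1),\dots,c(w_r)) \notin Q$. Thus $\{0\}$ is not free for this polymorphism.
\end{proof}

\subsection*{Proof of the theorem}

By \Cref{lem:sufficient,lem:necessary}, $\nu(\cC)$ is the least $n$ such that $\cC$ is $n$-determined.

If $n < d$ then there is a non-simple function $g$ all of whose $n$-ary restrictions are simple. The list assignment $A(x) = \{g(x)\}$ is $n$-stable, vacuously. It is not stable, since $g$ is not constant. Hence $\nu(\cC) \geq d$, which settles the case $d = \infty$.

For finite $d$, \Cref{lem:width} gives $\nu(\cC) \leq d+1$. If some $d$-stable list assignment of arity $d+1$ is not stable, then $\cC$ is not $d$-determined, and so $\nu(\cC) = d+1$. Suppose that there is no such list assignment, and let $A$ be $d$-stable, of any arity. Every $(d+1)$-ary restriction of $A$ is $d$-stable, and so stable. Thus $A$ is $(d+1)$-stable, and so stable by \Cref{lem:width}. Hence $\nu(\cC) = d$.

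\subsection*{Examples}

\paragraph{Juntas}
All $k$-ary functions are $k$-juntas, so \Cref{lem:salomaa} shows that the width is $k+1$. The class is $(k+1)$-isolated by \Cref{lem:junta}.

\paragraph{Polynomials}
All $k$-ary functions have degree at most $k$. If a multilinear polynomial has larger degree, choose a set $J$ of $k+1$ variables contained in one of its monomials. The coefficient of $\prod_{j \in J} x_j$ is a non-zero multilinear polynomial in the other variables, and we can fix them so that it equals $1$. Hence the width is $k+1$. The class is $(k+1)$-isolated since the indicator of a point of $\{0,1\}^{k+1}$ has degree $k+1$.

\paragraph{Conjunctions}
A non-monotone function has $\bar x_1$ as a restriction. A monotone non-simple function has a maximal false point with at least two zeroes, and so has $x_1 \lor x_2$ as a restriction. The unary restrictions of $x_1 \lor x_2$ are simple, so the width is $2$. If a $2$-stable list assignment has a non-simple selection, then one of its lists is $\{0,1\}$. The propagation step in the proof of \Cref{lem:width}, applied with the unary function $g_0(x) = \bar x$, shows that all lists are $\{0,1\}$. Hence $\nu = 2$.

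\paragraph{Monotone functions}
The width is $1$. Let $A(1,1) = \{1\}$, and let $A(x) = \{0,1\}$ for the other three points of $\{0,1\}^2$. If negation is a selection of a unary restriction of $A$, then both lists of this restriction are $\{0,1\}$, so $A$ is $1$-stable. The selection $x_1 \oplus x_2 \oplus 1$ shows that $A$ is not stable. Hence $\nu = 2$.

\paragraph{Unate functions}
For $r \geq 2$, the indicator of $x_1 = \cdots = x_r$ is not unate. Each of its restrictions of smaller arity is a constant or a conjunction of literals, and so is unate. Hence the width is infinite.

\section{A single dictator}
\label{sec:single}

The rigid code also gives our counterexample for single-dictator type:

\thmsingle*

Let $r = n+1$. A \emph{label} is an element of $[r] \times [r]$. We use the code of \Cref{lem:rigid} with $\Sigma = \Delta = \{0,1\}$ and $\phi$ the identity, where $V$ has one part of size three for each label. The label of a codeword $c(u)$ is the label of the part containing $u$.

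The coordinates form $r$ blocks, each indexed by $\Pi$. A block of a vector is \emph{legal} if it is a codeword. A legal block with label $(p,e)$ \emph{points to} block $p$. The predicates are:
\begin{itemize}
\item $P$: all blocks are legal, and they all have the same label.
\item $Q$: two legal blocks have the same label, or some legal block points to a legal block (possibly itself).
\end{itemize}
Clearly $P \subseteq Q$, and $P$ has full projections.

\paragraph{Some $r$-ary polymorphism is not of single-dictator type.}
Let block $t$ copy voter $t$. All output blocks are legal, so this is a polymorphism. Given a voter $j$, take a profile in which the label of voter $j$ has first component different from $j$, and replace all output blocks other than block $j$ by the all-zero word. This word is not a codeword, and so the result is not in $Q$. Hence the coordinates depending on voters other than $j$ do not form a free set.

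\paragraph{All $n$-ary polymorphisms are of single-dictator type.}
Let $h$ be an $n$-ary polymorphism. Let $K$ consist of the blocks on which $h$ outputs a fixed codeword, and let $D$ consist of the blocks on which $h$ copies some voter. In each of the following cases, the blocks in $K$ together with the blocks copying one voter guarantee membership in $Q$, and we are done:
\begin{enumerate}
\item Two blocks in $K$ have the same label, or a block in $K$ points to a block in $K$.
\item A block in $K$ points to a block in $D$.
\item Two blocks in $D$ copy the same voter, and so always have the same label.
\end{enumerate}

Suppose that none of these cases holds. Then there is a block $p \notin K \cup D$. Indeed, if $K \neq \emptyset$ then any block in $K$ points to such a block, and otherwise $|K \cup D| = |D| \leq n < r$.

We assign labels to the voters. The voter copied by block $t \in D$ gets the label $(p,e_t)$, where the $e_t$ are distinct, and differ from the second components of the labels of the blocks in $K$. This is possible since $|K| + |D| \leq r$. Other voters get arbitrary labels.

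Once the labels are fixed, the inputs to different blocks can be chosen independently. By \Cref{lem:rigid}, for each block outside $K \cup D$ we can choose its inputs so that its output is illegal. In the resulting outcome the legal blocks are those in $K \cup D$. They have distinct labels, and they all point to illegal blocks. Thus the outcome is not in $Q$, a contradiction.

\section{Binary predicates}
\label{sec:boolean}

In this final section we derive the explicit criterion over $\{0,1\}$:

\thmboolean*

Non-constant functions into $\{0,1\}$ are surjective, so the two conventions coincide here. The main step turns an arbitrary $2$-ary polymorphism into a unanimous one, without losing its dependence on the voters.

\begin{lemma} \label{lem:unanimous}
Let $f$ be a $2$-ary polymorphism of $P$, and let $\rho$ be the partial assignment formed by the constant functions among $f_1,\dots,f_m$. Then $P$ is closed under $\rho$, and $P_\rho$ has a unanimous $19$-ary polymorphism $h$ such that for all $i \notin \dom\rho$:
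\begin{itemize}
\item If $f_i$ depends on both voters then $h_i$ depends on all voters.
\item If $f_i$ depends only on the first voter then $h_i(x) = x_1$.
\item If $f_i$ depends only on the second voter then $h_i(x) = x_{19}$.
\end{itemize}
\end{lemma}
\begin{proof}
For a binary operation $*$ on $\{0,1\}$, define three terms in a variable $x$:
\[
 p = (x * x) * (x * x), \qquad q = (x * p) * (p * x), \qquad e = (x * p) * (p * q).
\]
We claim that if $*$ is not constant then $e$ evaluates to $x$.

If $x \mapsto x * x$ is a permutation, then $p = x$, and so $q = x$ and $e = x$. Otherwise $x * x$ is constant. Exchanging the roles of $0$ and $1$ if necessary, we can assume that it is $0$, so that $p = 0$. If $a * b$ is $a \land \bar b$ or $\bar a \land b$, then $q = (x * 0) * (0 * x) = x$, and so $e = (x * 0) * (0 * x) = x$. The only other possibility is $a * b = a \oplus b$, in which case $q = 0$ and $e = x$.

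When expanded, $e$ has $19$ occurrences of $x$. Replace them by $x_1,\dots,x_{19}$ from left to right, and let $h_i$ be the function computed by the resulting term when $*$ is $f_i$. Polymorphisms of $P$ are closed under composition, so $(h_1,\dots,h_m)$ is a polymorphism of $P$. For $i \in \dom\rho$ we have $h_i \equiv \rho_i$, and for $i \notin \dom\rho$ the claim shows that $h_i$ is unanimous. Applying this polymorphism to the profile $(y,\dots,y)$ overwrites $y$ with $\rho$, so $P$ is closed under $\rho$. The functions $(h_i)_{i \notin \dom\rho}$ form a polymorphism of the projection $P_\rho$.

If $f_i$ depends on both voters, then by induction every subterm depends on all of its variables. This is because the two arguments of each operation involve disjoint sets of variables, and each attains both values. If $f_i$ depends only on the first (second) voter, then $h_i$ depends only on the leftmost (rightmost) variable, and equals it by unanimity.
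\end{proof}

\subsection*{Dictatorial-certificate type}

Suppose first that all polymorphisms of $P$ are of dictatorial-certificate type, and that $P$ is closed under $\rho$. Write $P_\rho$ as a Cartesian product of predicates which cannot be decomposed further. A factor on one coordinate is $\{0,1\}$, since $P$ has full projections. Let $R$ be a factor on at least two coordinates, and let $h$ be a unanimous polymorphism of $R$. Extend $h$ to a polymorphism of $P$ by using the constants $\rho$ on $\dom\rho$, and the function $x_1$ on all other factors.

If some $h_i$ depends on two voters, then $\{i\}$ is free for the extension. Considering profiles in which all voters agree, we see that $R$ is closed under flipping coordinate $i$. Then $R$ has $\{0,1\}$ as a factor, which is impossible. Hence each $h_i$ copies a voter. Grouping the coordinates of $R$ according to that voter, the polymorphism $h$ shows that $R$ is the product of its projections to these sets. Therefore all $h_i$ copy the same voter, and $R$ is an impossibility domain.

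Conversely, suppose that the criterion holds. By \Cref{thm:dc}, it suffices to consider a $2$-ary polymorphism $f$. Let $\rho,h$ be given by \Cref{lem:unanimous}, and decompose $P_\rho$ as in the criterion. The restriction of $h$ to each factor is a unanimous polymorphism of that factor. If $f_i$ depends on both voters then $h_i$ depends on all voters, so $i$ does not belong to an impossibility domain, and must form a factor $\{0,1\}$. Every outcome of $f$ has the form $(\rho,y)$ with $y \in P_\rho$, and it remains in $P$ however we change such coordinates. Hence $f$ is of dictatorial-certificate type.

\subsection*{Arbitrary \texorpdfstring{$\Phi$}{Phi}}

Suppose first that $P$ is $\Phi$-trivial, and that it is closed under an assignment $\rho$ which is not a certificate. A unanimous polymorphism $h$ of $P_\rho$, together with the constants $\rho$, forms a polymorphism of $P$. Its constant coordinates are exactly $\dom\rho$, so it is not of certificate type. It is therefore of dictatorial type, and by unanimity all $h_i$ copy the same voter.

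Conversely, suppose that the criterion holds. By the reduction at the end of \Cref{sec:main}, it suffices to consider a $2$-ary polymorphism $f$. Let $\rho,h$ be given by \Cref{lem:unanimous}. If $\rho$ is a certificate then $f$ is of certificate type. Otherwise $P_\rho$ is an impossibility domain, so all $h_i$ copy the same voter. By the lemma, $f$ depends on only one of its two voters. Since $P$ is $\Phi$-trivial for $n = 1$, the polymorphism $f$ is of dictatorial type or of certificate type. This completes the proof of \Cref{thm:boolean}.

\subsection*{Rankings}

To illustrate the criterion, we recover the block structure of \Cref{thm:mossel}. Let $P$ consist of all rankings, with one coordinate for each pair of candidates, and suppose that $P$ is closed under $\rho$. If $\rho$ sets $a \succ b$, then for every other candidate $s$ it sets $a \succ s$ or $s \succ b$. Otherwise, overwriting a ranking in which $b \succ s \succ a$ would create a cycle.

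Thus $\rho$ is a strict weak order, that is, it arranges the candidates in a sequence of blocks. The predicate $P_\rho$ is the product of the ranking predicates of these blocks. A block of two candidates contributes $\{0,1\}$, and a larger block contributes an impossibility domain by Arrow's theorem. Hence all polymorphisms of $P$ are of dictatorial-certificate type.

\end{document}
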